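\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mnk}{\mathbf{M}_{n,k}}
\newcommand{\CRT}{\mathcal{T}_{\mathsf{e}}}
\newcommand{\df}{d_{\mathrm{FPP}}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\eps}{\varepsilon}
\newcommand{\convdis}{\,{\buildrel (d) \over \longrightarrow}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Scaling limits of random $k$-outerplanar maps]{Scaling limits of random $k$-outerplanar maps:\\ from the Brownian tree to the Brownian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar map is $k$-outerplanar if nothing remains after $k$ rounds of deleting the vertices of the outer face. These classes interpolate between outerplanar maps and all planar maps. We determine the Gromov--Hausdorff behaviour of the uniform $k$-outerplanar map with $n$ edges for every sequence $k=k(n)$, both for the graph metric and for first-passage percolation. The continuum random tree is the scaling limit if and only if $k=o(n^{15/92})$. From this threshold up to $k=o(n^{1/4})$ there is no non-trivial compact scaling limit. When $k$ has order $n^{1/4}$, the limit is a conditioned Brownian sphere. In all cases the diameter has order $n^{1/2}k^{-31/15}+\min(k,n^{1/4})$.
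\end{abstract}
\maketitle

\section{Introduction and main results}

Two random metric spaces govern the large-scale shape of most uniform models of planar maps: Aldous' continuum random tree (CRT) \cite{Al} and the Brownian sphere \cite{LG,Mi}. Unrestricted planar maps converge to the sphere at scale $n^{1/4}$ \cite{BJM}. Outerplanar maps converge to the tree at scale $n^{1/2}$. Caraceni proved the latter for the graph metric, and Stufler extended it to random link-weights:

\begin{theorem}[\cite{Ca,St}]\label{te:old}
Give the edges of a uniform simple rooted outerplanar map with $n$ vertices independent copies of a positive weight with finite exponential moments. For some $\kappa>0$, the resulting metric space rescaled by $\kappa n^{-1/2}$ converges in distribution to the tree $\CRT$ coded by a standard Brownian excursion $\mathsf e$.
\end{theorem}

How far may outerplanarity be relaxed before the tree disappears, and what lies between the tree and the sphere? We answer both questions for the standard measure of the distance to outerplanarity, Baker's number of layers \cite{Ba}. Transitions between the two limits are known for maps with a prescribed boundary length \cite{Be} and for block-weighted maps \cite{FS,St2}. In those models the diameter never drops below order $n^{1/4}$. Here it does, and the two universality classes are separated by a polynomially wide range without a compact scaling limit.

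Our maps are planar and may have loops and multiple edges. They are rooted at a corner, and the face containing this corner is the \emph{outer face}. The first \emph{layer} of a map consists of the vertices incident to the outer face. Once the first $i$ layers are deleted, the vertices on the outer face of the remaining plane graph form layer $i+1$. A map is \emph{$k$-outerplanar} if it has at most $k$ layers.

Let $\Mnk$ be uniform among the $k$-outerplanar maps with $n$ edges. Fix a random variable $\iota$ with values in a compact interval $[\iota_-,\iota_+]\subset(0,\infty)$, and give each edge an independent copy of $\iota$ as its length. We write $\df$ for the resulting path metric on the vertices. The choice $\iota=1$ gives the graph metric $d$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend at most on the law of $\iota$. Metric spaces converge in the Gromov--Hausdorff sense. We let $\mathbf S$ be the Brownian sphere, normalized as in \cite{LG}, and $R$ its radius as seen from a point drawn from its volume measure.

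\begin{theorem}\label{te:main}
There are constants $\kappa_k\asymp k^{31/15}$ and $\mathbf c>0$ such that the following holds for every sequence $k=k(n)\ge1$.
\begin{enumerate}[(i)]
\item If $k=o(n^{15/92})$, then
\[
(\Mnk,\kappa_k n^{-1/2}\df)\convdis \CRT .
\]
\item If $\liminf k n^{-15/92}>0$ and $k=o(n^{1/4})$, then for any constants $a_n>0$ every subsequential distributional limit of $(\Mnk,a_n\df)$ is almost surely a single point.
\item If $kn^{-1/4}\to\lambda\in(0,\infty]$, then $(\Mnk,\mathbf c^{-1}(9/(8n))^{1/4}\df)$ converges in distribution to $\mathbf S$ conditioned on $R\le 18^{1/4}\lambda$.
\end{enumerate}
In particular, some rescaling of $\Mnk$ converges to the CRT if and only if $k=o(n^{15/92})$.
\end{theorem}

Parts (i) and (ii) are the substance of this paper. Part (iii) follows quickly from the work of Le Gall, Miermont and Leh\'ericy \cite{LG,Mi,Le}. We also obtain the order of the diameter, without logarithmic losses. It is not monotone in $k$, and its smallest value is $n^{15/92}$.

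\begin{theorem}\label{te:diam}
For every sequence $k=k(n)\ge 1$, the $\df$-diameter of $\Mnk$ divided by
\[
n^{1/2}k^{-31/15}+\min(k,n^{1/4})
\]
is tight in $(0,\infty)$.
\end{theorem}

Both results rest on a limit theorem for the set $\partial\Mnk$ of vertices on the outer face, equipped with the metric of the whole map. This set remains tree-like beyond the threshold of Theorem~\ref{te:main}. Convergence of the whole map fails there because of an unbounded number of protrusions whose length has order $k$.

\begin{theorem}\label{te:boundary}
If $k\le n^{15/88-\delta}$ for some fixed $\delta>0$, then
\[
(\partial\Mnk,\kappa_k n^{-1/2}\df)\convdis\CRT ,
\]
and with probability tending to one the outer face has degree $\asymp n/k^5$.
\end{theorem}

As in \cite{St}, we compare distances in the map with distances in a Galton--Watson tree by means of a deviation inequality along a spine. The argument of \cite{St} splits the map at cut vertices, where distances add up exactly. For growing $k$ these are too sparse, and we split along separators of diameter about $k^{13/15}$ instead. Additivity is then only approximate, so the stretch factor comes from a subadditivity argument, as in \cite{CLG,Le}.

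We encode the maps by labelled trees confined between two walls. Bouttier, Di Francesco and Guitter \cite{BDG2} expressed the generating series of such trees by elliptic functions. We need estimates that are uniform in $k$, and derive them directly from the one-wall solution \cite{BDG1}. The branching process and spine that we use are two-wall versions of those of Chassaing and Durhuus \cite{CD}.

\subsection{Remarks on the exponents}
The following heuristic is not used in the proofs. The labels of the coding tree measure the depth below the outer face. Along a branch they behave at small depth like a nine-dimensional Bessel process, compare \cite{Me}. They therefore come down to depth $j$ once in about $k^9/j^7$ steps. The subtrees attached to such a stretch have about $k^{18}/j^{14}$ edges, and a fraction $k^{-5}$ of these lies on the outer face. Passing them along the outer face thus costs $k^{13}/j^{14}$, whereas crossing the map at depth $j$ costs $j$. The two costs balance at $j=k^{13/15}$. One step in the tree is then worth $j^8/k^9=k^{-31/15}$ in the map. The tree has height of order $n^{1/2}$, and $n^{1/2}k^{-31/15}$ dominates the depth $k$ precisely when $k=o(n^{15/92})$.

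\section{A bijection between $k$-outerplanar maps and labelled trees}

Throughout we set $K=2k$. A \emph{labelled tree} is a plane tree whose vertices carry labels in $\{1,\dots,K\}$ that differ by at most one along each edge. We call a vertex odd or even according to its label. We write $|T|$ for the number of edges of $T$, and $T_u$ for the subtree formed by a vertex $u$ and its descendants.

Let $T$ have $n\ge1$ edges and root label $1$. For a time $0\le a\le 2n$, let $v(a)$ be the vertex visited by the contour walk and $\ell(a)$ its label. Times correspond to corners, with $0$ and $2n$ giving the same corner. If $\ell(a)\ge2$, let $s(a)$ be the first time after $a$ with label $\ell(a)-1$. Add a vertex $o$, and draw from each corner $a$ an arc to the corner $s(a)$, or to $o$ if $\ell(a)=1$. The arcs are drawn so that they cross neither each other nor the tree. By the Cori--Vauquelin--Schaeffer bijection \cite{CS,LGM}, they form a quadrangulation $Q$ in which the labels are the distances from $o$. Every rooted quadrangulation with $n$ faces and radius at most $K$ around its root vertex $o$ arises exactly once.

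Draw in each face of $Q$ the diagonal between its two odd corners. By Tutte's bijection the diagonals form a map $M$ with $n$ edges. Its vertices are the odd vertices of $T$. Its faces correspond to the even vertices and to $o$, which is the outer face. The graph $Q$ is the vertex-face incidence graph of $M$.

\begin{lemma}\label{le:bij}
The correspondence $T\mapsto M$ is a bijection between labelled trees with $n$ edges and root label $1$, and $k$-outerplanar maps with $n$ edges.
\end{lemma}
\begin{proof}
Deleting the first $i$ layers merges the outer face with all faces incident to a deleted vertex. By induction, layer $i$ consists of the vertices at distance $2i-1$ from $o$ in $Q$. So there are at most $k$ layers if and only if $Q$ has radius at most $2k$.
\end{proof}

We need the standard description of the faces of $Q$, see \cite[Sec.~5.4]{LGM}. They correspond to the edges of $T$. Suppose the edge $e$ is traversed in the steps $(a,a+1)$ and $(b,b+1)$, with $\ell(a)\le\ell(a+1)$. Put $a'=b$ if these two labels agree, and $a'=a+1$ otherwise. Then $v(a)$ and $v(a')$ are the ends of $e$. The face of $e$ has the vertices $v(a),v(a'),v(s(a)),v(s(a'))$, where $v(s(\cdot))$ means $o$ at label $1$. Set $p(c)=c$ if $\ell(c)$ is odd and $p(c)=s(c)$ otherwise. Then
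\begin{equation}\label{eq:edge}
\text{the edge $\tilde e$ of $M$ corresponding to $e$ joins $v(p(a))$ and $v(p(a'))$.}
\end{equation}
In particular, the labels of neighbours in $M$ differ by at most two. We regard the link-weight of $\tilde e$ as attached to $e$.

The \emph{chain} from $a$ is the sequence $a,s(a),s(s(a)),\dots$, stopped at label $1$. It consists of the times at which the labels read from $a$ onwards reach a new minimum. Hence
\begin{equation}\label{eq:chain}
\text{if $a\le b\le c$ and $c$ is on the chain from $a$, then $c$ is on the chain from $b$.}
\end{equation}
The last vertex $f(a)$ of the chain lies on the outer face. Let $W(a)$ be the number of times $b$ such that $\ell(b)\ge2$ and $\ell(b)$ is the minimum of $\ell$ on the closed interval between $a$ and $b$. Here $b$ may lie on either side of $a$.

For a non-root vertex $u$, let $a_u$ and $b_u$ be the times of its first and last visit. Let $\Gamma(u)$ be the set of odd vertices on the chains from $a_u$ and $b_u$, and put $\rho(u)=W(a_u)+W(b_u)$. Finally, $N(T)$ denotes the sum of the degrees of the vertices with label $1$ in a labelled tree $T$.

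\begin{lemma}\label{le:paths}
Any two odd vertices on the chain from $a$ have graph distance at most $W(a)$ in $M$. For $a\le b$, the distance $d(f(a),f(b))$ is at most the number of times in $[a,b)$ with label $1$. Consequently, if $u$ is odd, then $\Gamma(u)$ lies within distance $\rho(u)$ of $u$, and
\begin{equation}\label{eq:skip}
d(f(a_u),f(b_u))\le\min(N(T_u),\rho(u)).
\end{equation}
\end{lemma}
\begin{proof}
If two arcs are consecutive around an even vertex or around $o$, then their other ends are joined by an edge of $M$. Applied to $o$, this gives the second statement.

Let $c$ be on the chain from $a$, with odd label $i\ge3$. The arcs attached to the corner $s(c)$ are consecutive around $v(s(c))$. One of them leads to $s(s(c))$, and the others come from the times $b$ with $s(b)=s(c)$. So $d(v(c),v(s(s(c))))$ is at most the number of these $b$. Each of them has label $i$, and no smaller label occurs between $a$ and $b$. Summing over $i$ gives the first statement.
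\end{proof}

For odd non-root vertices $u$ and $u'\in T_u$, let $D(u,u')$ be the $\df$-distance between the sets $\Gamma(u)$ and $\Gamma(u')$.

\begin{lemma}\label{le:cut}
\begin{enumerate}[(a)]
\item For any non-root vertex $u$, every path in $M$ from $T_u$ to its complement meets $\Gamma(u)$.
\item If $u$, $u'\in T_u$ and $u''\in T_{u'}$ are odd non-root vertices, then
\[
0\le D(u,u'')-D(u,u')-D(u',u'')\le 2\iota_+\rho(u').
\]
\item $D(u,u')$ depends only on the labelled and weighted tree $C$, pointed at $u'$, that is obtained from $T_u$ by deleting the strict descendants of $u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:chain}, the odd vertices of a chain that starts in $[a_u,b_u]$ lie in $T_u\cup\Gamma(u)$. Those of a chain that starts outside $(a_u,b_u)$ lie in $(T\setminus T_u)\cup\Gamma(u)$. By \eqref{eq:edge}, both ends of $\tilde e$ lie in the first set if $e$ is an edge of $T_u$, and in the second set otherwise. This proves (a). It also shows that every path from $\Gamma(u)$ to $\Gamma(u'')$ meets $\Gamma(u')$. Together with Lemma~\ref{le:paths} this gives (b).

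For (c), let $I=[a_u,a_{u'}]$ and $I'=[b_{u'},b_u]$. The contour on these intervals is determined by $C$. If one of them contains no time with label $1$, then the chains from its endpoints end at the same vertex, and $D(u,u')=0$.

Otherwise the chain from $a_u$ stays in $I$ and the chain from $b_{u'}$ stays in $I'$. By \eqref{eq:chain}, their odd vertices make up $\Gamma(u)\cap C$ and $\Gamma(u')\cap C$ respectively, and $\Gamma(u)\cap\Gamma(u')\subset C$. A shortest path from $\Gamma(u)$ to $\Gamma(u')$ has no inner vertex in these two sets. By the first paragraph it uses only edges $\tilde e$ with $e$ in $C$. An end of such an edge is $v(p(c))$ with $c$ in $I$ or $I'$. If $p(c)$ lies in the same interval, this end can be read off from $C$. If not, then by \eqref{eq:chain} it belongs to $\Gamma(u')$ for $c\in I$, and to $\Gamma(u)$ for $c\in I'$. Thus $D(u,u')$ is the distance between two sets of terminals in a weighted graph built from $C$ alone.
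\end{proof}

\section{Proof of Theorem~\ref{te:boundary}}

\subsection{Sampling $k$-outerplanar maps}
Let $R_i(z)$ count the labelled trees with root label $i$ by edges, and set $R_0=R_{K+1}=0$. Then $R_i=1/(1-z(R_{i-1}+R_i+R_{i+1}))$ for $1\le i\le K$. These series have a common radius of convergence $g\in[1/12,1/4]$. They converge at $g$, because $zR_i(z)<1$ for $z<g$. The numbers $x_i=gR_i(g)$ satisfy $x_i=x_{K+1-i}$ and
\begin{equation}\label{eq:x}
x_{i-1}+x_i+x_{i+1}+g/x_i=1,\qquad 1/12\le x_i<1\qquad(1\le i\le K).
\end{equation}

Consider the following branching process. A vertex with label $i$ performs independent trials. Each trial creates a child with label $l\in\{i-1,i,i+1\}$ with probability $x_l$, and ends the sequence of trials with probability $g/x_i$. Let $\PP_i$ be the law of the resulting tree $\cT$ with root label $i$. Then $\PP_i(\cT=T)=g^{|T|+1}/x_i$, so $\cT$ is almost surely finite. By Lemma~\ref{le:bij}, the map $\Mnk$ corresponds to a tree $\cT_n$ with law $\PP_1(\,\cdot\mid|\cT|=n)$.

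The mean matrix $A$ of the process is symmetric, with $A_{il}=x_ix_l/g$ for $|i-l|\le1$. For a vector $F\ge0$,
\begin{equation}\label{eq:gf}
\EE_i\Big[\prod_{w\text{ child of the root}}F_{\text{label of }w}\Big]=\frac1{1-(A(F-1))_i}
\end{equation}
whenever the denominator is positive. The spectral radius of $A$ is at most $1$, since the process dies out. The Jacobian of the system $f_i=z/(1-f_{i-1}-f_i-f_{i+1})$ at $(z,f)=(g,x)$ is conjugate to $A$. If the spectral radius were smaller than $1$, the implicit function theorem would continue the series $R_i$ analytically past $g$, contradicting Pringsheim's theorem. So there is a unique positive vector $h$ with $Ah=h$ and $\max_i h_i=1$. We write $\bi=\min(i,K+1-i)$.

\begin{lemma}\label{le:h}
We have $h_i\asymp(\bi/K)^4$. There is a constant $c>0$ such that $x_{i+1}-x_i\asymp i^{-3}$ for $1\le i\le cK$.
\end{lemma}
\begin{proof}
We may assume that $K$ is large. Let $\Delta$ denote the second difference, and put $\eta_i=x_i-1/6$ and $\eps=g-1/12\ge0$. Equation \eqref{eq:x} reads
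\begin{equation}\label{eq:concave}
-\Delta \eta_i=(3\eta_i^2+\eps)/x_i .
\end{equation}
So $\eta$ is concave, and maximal at $k$. Let $\psi_i=\beta(i/K)^4$, where $\beta$ is a fixed smooth function with values in $[0,1]$ that equals $1$ on $[1/4,3/4]$ and vanishes outside $[1/8,7/8]$. Then $|\Delta\psi_i|\lesssim K^{-2}\sqrt{\psi_i}+K^{-4}$, and summation by parts yields
\[
\sum_i\psi_i(3\eta_i^2+\eps)\le\sum_i|\eta_i||\Delta\psi_i|\le\sum_i\psi_i\eta_i^2+O(K^{-3}).
\]
Hence $\eps\lesssim K^{-4}$, and each of the intervals $[0.25K,0.3K]$ and $[0.35K,0.4K]$ contains a point where $|\eta|\lesssim K^{-2}$. By concavity, $\max_i\eta_i\le CK^{-2}$ for a constant $C$.

Next we show that
\begin{equation}\label{eq:xy}
x_i=y(i)+O(K^{-2})\quad(1\le i\le k),\qquad\text{where}\quad y(t)=\frac16-\frac1{3(t+1)(t+2)}.
\end{equation}
Give each tree $T$ with integer labels and root label $i$ the weight $12^{-|T|-1}$. The total weight is $1/6$, and the trees with positive labels have total weight $y(i)$, see \cite{BDG1,CD}. The rational function $y$ satisfies
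\begin{equation}\label{eq:y}
y(t-1)+y(t)+y(t+1)+1/(12y(t))=1.
\end{equation}
By inclusion-exclusion, $x_i\ge y(i)+y(K+1-i)-1/6$. This is the lower bound in \eqref{eq:xy}. The difference $\delta_i=x_i-y(i)$ satisfies $\delta_0=0$ and
\[
\Delta\delta_i=\Big(\frac1{12x_iy(i)}-3\Big)\delta_i-\frac{\eps}{x_i}.
\]
The bracket is at least $-O(K^{-2})$. Let $m=\lfloor cK\rfloor$, and let $\delta^*$ be the maximum of the positive part $\delta^+$ on $[0,m]$. Then $\Delta\delta^+\ge-O(K^{-2}\delta^*+K^{-4})$ inside this interval. The maximum principle gives $\delta^*\le\delta_m^++O(c^2\delta^*+K^{-2})$. Fix $c$ small. For $m\le i\le k$ we have $\delta_i=\eta_i+1/6-y(i)\le O(K^{-2})$, and so $\delta^*\lesssim K^{-2}$. This proves \eqref{eq:xy}.

Since $x_k=x_{k+1}$, equation \eqref{eq:concave} gives $x_{i+1}-x_i=\sum_{l=i+1}^k(3\eta_l^2+\eps)/x_l$. The second assertion now follows from \eqref{eq:xy}.

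Put $\varphi_i=x_ih_i$ and $\varphi_0=0$. The equation $Ah=h$ becomes $\Delta\varphi=V\varphi$ with $V_i=g/x_i^2-3$. Differentiating \eqref{eq:y} shows that $y'_i:=y'(i)\asymp(i+1)^{-3}$ solves $\Delta y'=V^0y'$ with $V_i^0=1/(12y(i)^2)-3$. By \eqref{eq:xy} we have $V_i-V_i^0=O(K^{-2})$ for $i\le k$. The Wronskian $w_i=y'_i\varphi_{i+1}-y'_{i+1}\varphi_i$ satisfies $w_0>0$ and
\[
w_i-w_{i-1}=(V_i-V_i^0)y'_i\varphi_i,\qquad \varphi_i=y_i'\sum_{l=0}^{i-1}\frac{w_l}{y'_ly'_{l+1}}.
\]
If $w_l\in[w_0/2,2w_0]$ for all $l<i$, then $\varphi_l\asymp l^4w_0$ for $1\le l\le i$, and therefore $|w_i-w_0|\lesssim(i/K)^2w_0$. By induction, $\varphi_i\asymp i^4w_0$ for $1\le i\le c'K$, where $c'>0$ is a small constant.

In the range $\bi\ge c'K/2$ we have $|V_i|\le C'K^{-2}$. Suppose that $\bi\ge c'K-1$ and $\varphi_{i\pm1}-\varphi_i\le-B\varphi_i/K$ for a large constant $B$. Moving on in the same direction, the increments stay below $-(B-C')\varphi_i/K$ as long as $\varphi$ is positive. So $\varphi$ ceases to be positive within $\lceil K/(B-C')\rceil$ steps, which is impossible. Hence $\varphi_{i+1}/\varphi_i=1+O(1/K)$ for $\bi\ge c'K$. By symmetry, $\varphi_i\asymp\bi^4w_0$ for all $i$.
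\end{proof}

\subsection{The size-biased tree}
We use the multi-type spine construction of \cite{KLPP}. Let $(X_t)$ be the Markov chain with transition probabilities $A_{il}h_l/h_i$, and write $\hE_i$ for expectations with $X_0=i$. The tree $\hat\cT_t$ consists of a path with labels $X_0,\dots,X_t$, called the \emph{spine}, together with conditionally independent trees. For each $r<t$, two trees with law $\PP_{X_r}$ are rooted at the $r$th spine vertex, one on either side of the spine. A single tree with law $\PP_{X_t}$ is rooted at the last spine vertex, which we call the \emph{top}. Multiplying out the probabilities gives, for $F\ge0$,
\begin{equation}\label{eq:spine}
\EE_i\Big[\sum_{u\text{ at height }t}F(\cT,u)\Big]=\hE_i\Big[\frac{h_i}{h_{X_t}}F(\hat\cT_t,\mathrm{top})\Big].
\end{equation}
By summing over $t$ we may also end the spine at a stopping time.

To \emph{stop} a tree at the label $m$ means to delete the strict descendants of all non-root vertices with label $m$. The remaining non-root vertices with label $m$ are the \emph{tips}. Let $\tau_m$ be the hitting time of $m$ by $X$, and put
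\[
U_m(i)=\hE_i\Big[\sum_{0\le t<\tau_m}1/h_{X_t}\Big].
\]
By \eqref{eq:spine}, the mean number of tips under $\PP_i$ is $h_i/h_m$. For $i\ne m$, the mean number of other vertices in the stopped tree is $h_iU_m(i)$. We call $[k/2,k]$ the \emph{bulk}.

\begin{lemma}\label{le:green}
Let $1\le m\le k$ and $\Theta_m=K^9/m^7$.
\begin{enumerate}[(a)]
\item We have $h_iU_m(i)\lesssim\Theta_m$ for all $i$, and $U_m(i)\lesssim\Theta_m/m$ if $|i-m|=1$.
\item If $m$ is in the bulk, then $h_iU_m(i)\lesssim\bi^2$ and $\hE_i[\tau_m]\lesssim K^2$.
\item Let $m\le k/4$. The mean time spent in the bulk before $\tau_m$ is $\asymp\Theta_m$ if $X_0$ is in the bulk, and $\asymp\Theta_m/m$ if $X_0=m+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
$X$ is a birth-and-death chain with reversible measure $(h_l^2)_l$. The edge $\{e,e+1\}$ has resistance $r_e=1/(h_eA_{e,e+1}h_{e+1})\asymp h_e^{-2}$. Therefore
\[
\hE_i\Big[\sum_{t<\tau_m}F(X_t)\Big]=\sum_er_e\sum_lh_l^2F(l),
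\]
where the outer sum is over the edges between $i$ and $m$, and the inner sum is over the labels that the edge separates from $m$.

For $F=1/h$, an edge with $m\le e\le k$ contributes $\asymp K^9/e^8$, and any other edge contributes $\lesssim K^4/\bar e^{\,3}$. So $U_m(i)\lesssim\Theta_m+K^4/\bi^2$, and all the bounds on $U_m$ follow. For $F=1$ and $m$ in the bulk, every edge contributes $\lesssim K$. If $F$ is the indicator of the bulk, an edge with $m\le e<k$ contributes $\lesssim K^9/e^8$, with a matching lower bound when $e<k/2$. This gives (c).
\end{proof}

\subsection{Counting $k$-outerplanar maps}
The following monotonicity will take the place of a local limit theorem.

\begin{lemma}\label{le:mono}
Let $\mathcal W$ be a set of label sequences that start with $i$, closed under taking non-empty prefixes. Let $\mathcal E$ be the event that the labels along every path of $\cT$ starting at the root form an element of $\mathcal W$. Then $\PP_i(|\cT|=n,\ \mathcal E)$ is non-increasing in $n$. In particular, so is $\PP_i(|\cT|=n)$.
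\end{lemma}
\begin{proof}
Regard $\mathcal W$ as a rooted tree. At each time of the contour, record the labels from the root to the current vertex. This identifies the admissible trees with $n$ edges with the closed walks of length $2n$ from the root of $\mathcal W$. By the spectral theorem, their number is $\int t^n\,\pi(dt)$ for a measure $\pi$ on $[0,\infty)$. This number is $O(g^{-n})$, so $\pi$ is supported on $[0,1/g]$. Hence $\int(gt)^n\,\pi(dt)$ is non-increasing.
\end{proof}

\begin{lemma}\label{le:count}
For all $n$ and $k$ we have $\PP_1(|\cT|=n)\gtrsim K^{-4}(n+K^4)^{-3/2}$.
\end{lemma}
\begin{proof}
Let $0<\lambda\le K^{-4}$ and $q_i=1-\EE_i[(1-\lambda)^{|\cT|+1}]$. By \eqref{eq:gf},
\begin{equation}\label{eq:q}
(1-q_i)(1+(Aq)_i)=1-\lambda .
\end{equation}
The vector $q$ is the limit of the iterates of the monotone map $q\mapsto1-(1-\lambda)/(1+Aq)$, started at $q=1$. This map does not decrease the vector $\sqrt\lambda\,h$. So $q\ge\sqrt\lambda\,h$.

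Multiplying \eqref{eq:q} by $h_i$ and summing gives $\sum_ih_iq_i(Aq)_i=\lambda\sum_ih_i$. As $(Aq)_i\ge q_i/12$, some $m$ in the bulk has $q_m\lesssim\sqrt\lambda$. Stopping at $m$ and using Lemma~\ref{le:green}(b), we get
\[
q_i\le\lambda h_iU_m(i)+q_mh_i/h_m\lesssim\sqrt\lambda
\]
for all $i$. Taking $\lambda=1/n$, we see that $\EE_i[\min(|\cT|+1,n)]\lesssim\sqrt n$ for $n\ge K^4$, with a matching lower bound for $i=k$.

Comparing these bounds at $n$ and at a large multiple of $n$ gives $\PP_k(|\cT|\ge n)\asymp n^{-1/2}$. Hence $\PP_k(n\le|\cT|\le Cn)\gtrsim n^{-1/2}$ for a constant $C$. By Lemma~\ref{le:mono}, $\PP_k(|\cT|=n')\gtrsim n^{-3/2}$ for all $n'\le n$.

For $k>1$, stop a tree with root label $1$ at the label $k$. A tree with $n$ edges has at most one tip that carries more than $n/2$ edges. Let $B$ be the number of edges of $\hat\cT_{\tau_k}$ outside the tree rooted at the top. Then \eqref{eq:spine} gives
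\[
\PP_1(|\cT|=n)\gtrsim h_1\,\hat\PP_1(B<n/2)\,n^{-3/2}.
\]
Moreover $\hE_1[\min(B,n)]\lesssim\hE_1[\tau_k]\sqrt n\lesssim K^2\sqrt n$. So $\hat\PP_1(B<n/2)\ge1/2$ once $n$ exceeds a large multiple of $K^4$. Smaller values of $n$ are covered by Lemma~\ref{le:mono}.
\end{proof}

\subsection{A deviation inequality}
Every map with $n$ edges is $n$-outerplanar, so we assume $k\le n$ and $n\ge3$. We say that an event holds \emph{with overwhelming probability} (w.o.p.) if for each $r$ it fails with probability $O(n^{-r})$, uniformly in $k\le n$ and in any length parameters up to $n$. The letter $\Lambda$ denotes a fixed power of $\log n$, whose exponent may change from line to line. By Lemma~\ref{le:count} we have $\PP_1(|\cT|=n)\gtrsim n^{-10}$. Hence any event that holds w.o.p.\ for $\cT$ under $\PP_1$ also holds w.o.p.\ for $\cT_n$.

\begin{lemma}\label{le:dev}
Let $Z_1,Z_2,\dots$ be i.i.d.\ and non-negative, and let $B\ge1$. Suppose that $B$ and the law of $Z_1$ depend only on the parameters other than $n$, and that $Z_1\le B\Lambda$ w.o.p. Then w.o.p., for all $L\le n^{10}$,
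\[
|Z_1+\dots+Z_L-L\EE [Z_1]|\le\Lambda\Big(B+\sqrt{L\min(\EE [Z_1^2],B\EE [Z_1])}\Big).
\]
\end{lemma}
\begin{proof}
The hypothesis may be applied with any larger value of $n$ and the same parameters. So truncation at $B\Lambda$ changes the mean by $O(Bn^{-r})$ for each $r$. Now apply Bernstein's inequality to the truncated variables.
\end{proof}

\subsection{Cutting the tree into pieces}
Fix a sufficiently large absolute constant $K_0$. Let $j$ be the largest odd integer not exceeding $K^{13/15}$ if $K\ge K_0$, and let $j=1$ otherwise. In both cases
\[
j^{15}\asymp K^{13},\qquad\Theta_j/h_j\asymp j^4,\qquad\Theta_j^2\asymp K^5j .
\]
We call the non-root vertices with label $j$ \emph{marked}. If $u$ is marked or the root, its \emph{piece} is the tree $T_u$ stopped at $j$. The pieces partition the edges of $T$. For a piece, we let $\xi$ be its number of tips, $\zeta$ its number of edges, and $\chi$ its value of $N$. Under $\PP_i$ these letters refer to the piece of the root. We write $\sigma^2$ for the variance of $\xi$ under $\PP_j$.

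\begin{lemma}\label{le:piece}
\begin{enumerate}[(a)]
\item We have $\EE_j[\xi]=1$, $\sigma^2\asymp j^3$, $\EE_j[\zeta]\asymp K^5/j^4$ and $\EE_j[\chi]\asymp j^{-4}$.
\item For some constant $c>0$, the variables $e^{c\xi/j^4}$, $e^{c\zeta/(K^5j)}$ and $e^{c\chi}$ have mean $\lesssim1$ under $\PP_1$ and $\PP_j$.
\item We have $\EE_j[\xi\chi]\lesssim1$ and $\EE_j[\min(N(\cT),j)]\lesssim j^{-3}$.
\item Let $K\ge K_0$ and $m\in\{j,2j\}$, and let $\xi'$ count the tips of $\cT$ stopped at $m$. Then $\EE_m[\xi'^r]\asymp\EE_{m+1}[\xi'^r]\asymp j^{4r-5}$ for $2\le r\le5$.
\end{enumerate}
\end{lemma}
\begin{proof}
During an excursion from $j$, the chain visits $i$ on average $h_i^2/h_j^2$ times. By \eqref{eq:spine}, the piece has on average $h_i/h_j$ non-root vertices with label $i$ under $\PP_j$. This gives the three means in (a).

\emph{Upper bounds for $\xi$ and $\zeta$.} Stop the tree at $m$, where $m=j$, or $m=2j$ and $K\ge K_0$. Let $\eps=c/\Theta_m$ for a small constant $c$, and put
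\[
\theta=\eps h_m\asymp j^{-4},\qquad\psi_i=\eps h_i+8\eps^2h_iU_m(i).
\]
Then $\eps\le h_m$, and $\psi_i\le2\eps$ by Lemma~\ref{le:green}(a). For $i\ne m$ we have $(A\psi)_i=\psi_i-8\eps^2$, and hence
\[
(1+\psi_i)(1-(A\psi)_i)\ge1-\psi_i^2+8\eps^2\ge1+\eps^2 .
\]
Give each tip the factor $1+\theta=1+\psi_m$, and give each vertex of the stopped tree with label different from $m$ the factor $1+\eps^2$. By \eqref{eq:gf} and induction on the height, the product of all factors has mean at most $1+\psi_i$ under $\PP_i$ for $i\ne m$. Under $\PP_m$, its mean is at most
\[
1/(1-(A\psi)_m)=1+\theta+O(\theta/m),
\]
again by Lemma~\ref{le:green}(a). As $\eps^2\le\theta$, this proves (b) for $\xi$ and $\zeta$. Since $\EE_m[\xi']=1$, it also shows that $\sum_{r\ge2}\theta^r\EE_m[\binom{\xi'}r]\lesssim\theta/m$. Thus $\EE_m[\xi'^r]\lesssim j^{4r-5}$ for $2\le r\le 5$.

If $K<K_0$, the remaining claims follow from $\chi\le2\zeta$ and $\PP_j(\xi=0)>0$. From now on let $K\ge K_0$.

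\emph{Lower bounds.} Under $\PP_m$, the root has a first child with label $m+1$ with probability at least $1/12$. So $\EE_{m+1}[\xi'^r]\lesssim\EE_m[\xi'^r]$. For $i>m$ we apply \eqref{eq:spine} to the tips and count only the tips to the left of the spine. This gives
\[
\EE_i[\xi'^{r+1}]\ge\frac{h_i}{h_m}\,\hE_i\Big[\sum_{t<\tau_m}\EE_{X_t}[\xi'^r]\Big]\qquad(r\ge1).
\]
By Lemma~\ref{le:green}(c) and induction, $\EE_i[\xi'^r]\gtrsim h_m^{-1}(\Theta_m/h_m)^{r-1}$ for $i$ in the bulk. One more application gives $\EE_{m+1}[\xi'^{r+1}]\gtrsim m^{-1}(\Theta_m/h_m)^r\asymp j^{4r-1}$. This proves (d), and with it $\sigma^2\asymp j^3$.

\emph{Bounds for $\chi$.} Put $\beta=1/(1-x_1)\ge12/11$ and $\gamma=x_{j+1}/x_j$. Let $\chi'\ge\chi$ be the sum of one plus the number of children over all vertices of the piece with label $1$. Decomposing at the root shows that the numbers $f_i=x_i\EE_i[\beta^{\chi'}\gamma^\xi]$, $1\le i<j$, form the minimal positive solution of
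\[
f_i=g/(1-f_{i-1}-f_i-f_{i+1}),\qquad f_0=x_1,\quad f_j=x_{j+1}.
\]
The shifted sequence $(x_{i+1})_i$ is a solution. Hence $\EE_i[\beta^\chi\gamma^\xi]\le x_{i+1}/x_i$.

For $i=1$ this bound is at most $12$. For $i=j-1$ it is $1+O(j^{-3})$ by Lemma~\ref{le:h}, and then \eqref{eq:gf} gives $\EE_j[\beta^\chi]\le2$. This completes (b). Moreover, $\beta^\chi\gamma^\xi\ge1+(\beta-1)(\gamma-1)\chi\xi$ and $\gamma-1\gtrsim j^{-3}$. So $\EE_{j-1}[\xi\chi]\lesssim1$. Under $\PP_j$, write $\xi$ and $\chi$ as sums over the children of the root. Given their labels, distinct children contribute independently and with bounded means. Their number has a bounded second moment, and only those with label $j-1$ contribute to $\chi$. Thus $\EE_j[\xi\chi]\lesssim1$.

\emph{The bound for $N$.} Let $q=1-\EE_j[e^{-N(\cT)/j}]$ and $\Phi(t)=\EE_j[(1-t)^\xi]-1+t$. The branching property gives $1-q=\EE_j[e^{-\chi/j}(1-q)^\xi]$. Therefore $\Phi(q)\le\EE_j[\chi]/j\lesssim j^{-5}$. On the other hand, if $t$ is a small constant multiple of $j^{-4}$, then
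\[
\Phi(t)\ge t^2\EE_j[\tbinom\xi2]-t^3\EE_j[\tbinom\xi3]\gtrsim j^{-5}.
\]
Since $\Phi$ is convex and $\Phi(0)=0$, it follows that $q\lesssim j^{-4}$. Finally, $\EE_j[\min(N(\cT),j)]\lesssim jq$.
\end{proof}

We record two consequences. First, suppose that two times are endpoints of steps along the same piece. Between them, the contour consists of steps along that piece and of complete tours of subtrees $T_w$ at its tips. By Lemma~\ref{le:paths}, the graph distance between the ends of their chains is at most
\begin{equation}\label{eq:around}
\chi+\sum_w\min(N(T_w),\rho(w)),
\end{equation}
where $w$ runs over the tips toured between the two times.

Second, Lemmas~\ref{le:dev} and \ref{le:piece} show that under $\PP_1$ and $\PP_j$, w.o.p.,
\begin{equation}\label{eq:sizes}
\xi\le j^4\Lambda,\qquad\zeta\le K^5j\Lambda,\qquad\chi\le\Lambda,\qquad\sum_{w\text{ tip}}\min(N(\cT_w),j)\le j\Lambda .
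\end{equation}
By the Cauchy--Schwarz inequality, this remains true when $\PP_j$ is biased by $\xi$.

\subsection{The stretch factor}
Start $X$ at $1$, and end the spine once it contains $L+1$ marked vertices $u_0,\dots,u_L$. Give the edges of this size-biased tree independent weights, and put $D_L=D(u_0,u_L)$. The parts of the tree between consecutive $u_i$ are i.i.d. By \eqref{eq:spine}, the piece of $u_{i-1}$ has the law of a $\PP_j$-piece biased by $\xi$, the vertex $u_i$ is a uniform tip, and the other tips carry independent trees with law $\PP_j$. By Lemma~\ref{le:cut}(c), the values of $D$ over non-overlapping stretches of equal length are i.i.d.

We first bound $\rho$. Let $W^+(a)$ count the times $b\ge a$ in the definition of $W(a)$. Explore the contour of $\cT$, or that of the size-biased tree given its spine. At every time with label $i\ge2$, the next step leads to a new child with label $i-1$ with conditional probability at least $x_{i-1}\ge1/12$. This can happen at fewer than $\ell(a)$ of the times counted by $W^+(a)$, since each occurrence lowers the running minimum. If $a$ is a stopping time, Chernoff's bound therefore gives
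\begin{equation}\label{eq:W}
\PP(W^+(a)>r\mid\text{contour up to time }a)\le e^{-r/96}\qquad\text{for integers }r\ge24\ell(a).
\end{equation}
By reflection, the same holds for the times $b\le a$ and the reversed exploration.

Let $w$ be the $l$th tip of the piece of $u_{i-1}$. Then $a_w$ and $b_w+1$ are stopping times, and $W^+(b_w)\le1+W^+(b_w+1)$. We sum \eqref{eq:W} over $l$, and treat the reversed exploration in the same way with the tips listed from the right. The mean number of tips is $1+\sigma^2\asymp j^3$. So there are constants $c,C_0>0$ such that for all $r\ge0$
\begin{equation}\label{eq:rho}
\hE\big[\#\{\text{tips $w$ of the piece of $u_{i-1}$ with }\rho(w)>C_0j+r\}\big]\lesssim j^3e^{-c(j+r)}\lesssim e^{-cr}.
\end{equation}

\begin{lemma}\label{le:mu}
The limit $\mu=\lim_L\hE[D_L]/L$ exists, and $\mu\asymp1$. For $L\le n$ we have w.o.p.
\[
|D_L-\mu L|\le\Lambda(j+j^{1/3}L^{2/3}).
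\]
\end{lemma}
\begin{proof}
\emph{Existence and upper bound.} For the piece of $u_{i-1}$, put
\[
Y_i=\chi+\sum_{w\text{ tip},\,w\ne u_i}\min(N(T_w),j).
\]
These variables are i.i.d. By Lemma~\ref{le:piece}, their mean is $\EE_j[\xi\chi]+\sigma^2\EE_j[\min(N(\cT),j)]\lesssim1$. By \eqref{eq:sizes}, $Y_i\le j\Lambda$ w.o.p.

We apply \eqref{eq:around} to the times $a_{u_{i-1}}$ and $a_{u_i}$ for each $i$, and use
\[
\min(N,\rho)\le C_0\min(N,j)+(\rho-C_0j)^+,
\]
where we may assume $C_0\ge1$. With \eqref{eq:rho} and Lemma~\ref{le:dev}, this gives
\begin{equation}\label{eq:crude}
\hE[D_L]\lesssim L,\qquad\text{and}\qquad D_L\le\Lambda(L+j)\quad\text{w.o.p.}
\end{equation}
By Lemma~\ref{le:cut}(b) and \eqref{eq:rho}, the sequence $\hE[D_L]$ is superadditive, and $\hE[D_L]+Cj$ is subadditive for a constant $C$. So $\mu$ exists, $\mu\lesssim1$, and
\begin{equation}\label{eq:mean}
\mu L-Cj\le\hE[D_L]\le\mu L.
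\end{equation}

\emph{Concentration.} For $L<j$ the claim follows from \eqref{eq:crude}. Otherwise, divide $[0,L]$ into stretches of length $B=\lceil j^{2/3}L^{1/3}\rceil\ge j$ and a shorter remainder. By Lemma~\ref{le:cut}(b), \eqref{eq:rho} and \eqref{eq:crude}, w.o.p.\ $D_L$ differs from the sum of the values of $D$ over the full stretches by at most $\Lambda(jL/B+B)$. By Lemma~\ref{le:dev} and \eqref{eq:crude}, this sum is w.o.p.\ within $\Lambda\sqrt{LB}$ of its mean. By \eqref{eq:mean}, the mean is $\mu L+O(jL/B+B)$. All these errors are at most $\Lambda j^{1/3}L^{2/3}$.

\emph{Lower bound.} By \eqref{eq:mean} it suffices to show $\hE[D_1]\gtrsim1$. If $K<K_0$, then $\Gamma(u_i)=\{u_i\}$ and $D_1\ge\iota_-$. Let $K\ge K_0$ and $J=2j$. We show that $D_1\gtrsim j$ with probability $\gtrsim1/j$.

Consider a part of the spine that starts at a vertex $w$ with label $J+1$ and ends at the first subsequent vertex $w'$ with label $J$. Together with the attached trees, we call it an \emph{excursion}. By \eqref{eq:spine}, the tree $T_w$ stopped at $J$ is distributed as under $\PP_{J+1}$ biased by its number $\xi'$ of tips, and $w'$ is a uniform tip. Let $r=\lfloor c'j\rfloor$ for a small constant $c'$. We call the excursion \emph{good} if on each side of $w'$ there are $r$ tips whose subtrees contain the label $1$.

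By Lemma~\ref{le:piece}(d), for small $c$ we have $\EE_{J+1}[\xi'^3;\xi'\ge cj^4]\ge\EE_{J+1}[\xi'^3]-cj^4\EE_{J+1}[\xi'^2]\gtrsim j^7$. The Cauchy--Schwarz inequality yields
\[
\EE_{J+1}[\xi';\xi'\ge cj^4]\gtrsim j^{14}/\EE_{J+1}[\xi'^5]\gtrsim1/j.
\]
So with probability $\gtrsim1/j$ there are $\gtrsim j^4$ tips on each side of $w'$. They carry independent trees with law $\PP_J$. Lowering all labels by one shows that such a tree avoids the label $1$ with probability at most $x_{J-1}/x_J$. By Lemma~\ref{le:h}, it contains the label $1$ with probability $\gtrsim j^{-3}$. Hence an excursion is good with probability $\gtrsim1/j$.

The resistances $r_e$ with $j\le e\le J$ are all $\asymp h_j^{-2}$. So from $j$ the chain reaches $J+1$ before returning to $j$ with probability $\asymp1/j$. From $J$ it reaches $j$ before $J+1$ with probability $\lesssim1/j$. Thus with probability $\gtrsim1/j$ there are at least $j$ successive excursions between $u_0$ and $u_1$. They are i.i.d.\ and independent of their number. It follows that with probability $\gtrsim1/j$ there is a good one.

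It remains to show that $D_1\gtrsim j$ on this event. Let $w_1,\dots,w_r$ be the designated tips on the left and $w'_1,\dots,w'_r$ those on the right. For a time $c$ put
\[
F(c)=\min\big(\#\{i:a_{w_i}\le c\},\ \#\{i:b_{w'_i}\ge c\}\big).
\]
A chain cannot pass over the complete tour of a subtree that contains the label $1$. So $F$ changes by at most one along a chain.

The function $F$ vanishes outside the tour of $T_w$, and is constant on the tour of the subtree of each tip. Every vertex with label at most $J$ lies outside $T_w$ or in one of these subtrees. Hence $F$ is well defined on such vertices, and takes equal values on any two of them that are adjacent in the tree. If an edge $\tilde e$ of the map has both labels below $J$, then $e$ has both labels at most $J$. By \eqref{eq:edge}, $F$ changes by at most two along $\tilde e$.

Now $F\le1$ on $\Gamma(u_0)$ and $F\ge r-1$ on $\Gamma(u_1)$. So a path between these sets whose labels stay below $J$ has at least $(r-2)/2$ edges. Any other such path starts at a label at most $j$ and reaches a label above $2j$, so it has at least $j/2$ edges.
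\end{proof}

We define the scaling constant by
\begin{equation}\label{eq:kappa}
\kappa_k=\frac{\sigma\sqrt{\EE_j[\zeta]}}{2\mu}\asymp\frac{K^{5/2}}{j^{1/2}}\asymp k^{31/15}.
\end{equation}

\subsection{The scaling limit of the outer face}

\begin{proof}[Proof of Theorem~\ref{te:boundary}]
The root and the marked vertices form a plane tree $\cS$, in which the children of a vertex are the tips of its piece. Let $z_1,\dots,z_\nu$ be the marked vertices in depth-first order, and let $z_0$ be the root. We write $\xi_i,\zeta_i,\chi_i$ for the parameters of the piece of $z_i$. Let $H_i$ be the height of $z_i$ in $\cS$, and $H=\max_iH_i$. Put
\[
Z_i=\xi_0+\sum_{l=1}^{i-1}(\xi_l-1),\qquad\omega=\frac n{K^5j}\asymp nk^{-88/15}.
\]
Under $\PP_1$, the pieces of $z_1,z_2,\dots$ form an initial segment of an i.i.d.\ sequence, and $\nu+1$ is the first zero of $(Z_i)_{i\ge1}$. Note that $j\sqrt\omega\asymp\sqrt n/\kappa_k$. We prove the following claims about $\cT_n$. The first four hold w.o.p.\ for all $k\le n$.
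\begin{enumerate}[(1)]
\item Every vertex of $\Mnk$ is within distance $O(k+\log^2n)$ of $\partial\Mnk$. Neighbours in $\cS$ are within distance $j\Lambda$ in the map, and the Hausdorff distance between $\cS$ and $\partial\Mnk$ is at most $j\Lambda$.
\item For all $u,u'\in\cS$ we have $|\df(u,u')-\mu d_\cS(u,u')|\le\Lambda(j+j^{1/3}H^{2/3})$.
\item For all $1\le i\le\nu$ we have $|H_i-2Z_i/\sigma^2|\le\Lambda(j+\sqrt{jH})$.
\item We have $H\le\Lambda j(1+\sqrt\omega)$.
\item If $\omega$ grows at least like a positive power of $n$, then $(\cS,\kappa_kn^{-1/2}\mu d_\cS)\convdis\CRT$.
\end{enumerate}

\emph{Claim (1).} By \eqref{eq:W} at deterministic times and reflection, w.o.p.\ $W(a)\lesssim\ell(a)+\log^2n$ for all $a$. Lemma~\ref{le:paths} gives the first statement. We also get $\rho(u)\le j\Lambda$ for all marked $u$, so these vertices are within distance $j\Lambda$ of the outer face. Given that $z_i$ exists, its subtree in $\cT$ has law $\PP_j$ for $i\ge1$. Since $\nu\le n$ in $\cT_n$, w.o.p.\ all pieces of $\cT_n$ satisfy \eqref{eq:sizes}. By \eqref{eq:around}, the root of any piece, its tips and its vertices with label $1$ are then within distance $j\Lambda$ of each other.

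\emph{Claim (2).} Call a pair of marked vertices $u$ and $u'\in\cT_u$ \emph{bad} if $D(u,u')$ violates the bound of Lemma~\ref{le:mu} with $L=d_\cS(u,u')$. By \eqref{eq:spine} and Lemma~\ref{le:cut}(c), for given $i$ and $L$ the mean number of bad pairs with $u=z_i$ is at most the probability that $D_L$ violates the bound. Summing over $i,L\le n$ shows that w.o.p.\ $\cT_n$ has no bad pair. Together with claim (1) and $\rho\le j\Lambda$, this proves the estimate when one of $u,u'$ is an ancestor of the other.

Otherwise, let $w$ be their last common ancestor in $\cS$, and let $w'$ be its child in the direction of $u$. By Lemma~\ref{le:cut}(a), every path from $u$ to $u'$ meets $\Gamma(w')$, which lies within distance $j\Lambda$ of $w$. So $\df(u,u')$ differs from $\df(u,w)+\df(w,u')$ by at most $j\Lambda$.

\emph{Claim (3).} We follow an idea of Marckert and Mokkadem \cite{MM}. Let $Z_i'$ be the number of vertices that come after $z_i$ in depth-first order and whose parent in $\cS$ is a marked strict ancestor of $z_i$. Then $|Z_i-Z_i'|\le\xi_0\le j^4\Lambda$. For the top $u_L$ of the size-biased tree, the corresponding number is a sum of $L$ i.i.d.\ terms. Each term counts the tips to the right of a uniform tip in a size-biased piece. It has mean $\sigma^2/2$ and is w.o.p.\ at most $j^4\Lambda$. By Lemma~\ref{le:dev}, the sum is w.o.p.\ within $\Lambda(j^4+\sqrt{Lj^7})$ of $L\sigma^2/2$. We transfer this to all marked vertices of $\cT_n$ by \eqref{eq:spine} as before, and divide by $\sigma^2/2\asymp j^3$.

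\emph{Claim (4).} We apply Lemma~\ref{le:dev} to the sequence of pieces. W.o.p.,
\begin{align}
|n-\nu\EE_j[\zeta]|&\le\Lambda\Big(K^5j+\sqrt{\nu\EE_j[\zeta]K^5j}\Big),\label{eq:nu}\\
\Big|\sum_{i=1}^\nu(\xi_i-1)^2-\nu\sigma^2\Big|&\le\Lambda\Big(j^8+\sqrt{\nu\sigma^2j^8}\Big),\label{eq:var}
\end{align}
and $\max_{i\le\nu}Z_i\le\Lambda(j^4+\sqrt{\nu j^3})$. By \eqref{eq:nu} we have $\nu\le\Lambda j^5(1+\omega)$, and so $\max_{i\le\nu}Z_i\le\Lambda j^4(1+\sqrt\omega)$. Claim (3) gives $H\le\Lambda j(1+\sqrt\omega)+\Lambda\sqrt{jH}$, which implies claim (4).

\emph{Claim (5).} By \eqref{eq:sizes}, \eqref{eq:nu} and \eqref{eq:var}, we now have w.o.p.
\[
\nu\sim n/\EE_j[\zeta]\asymp\omega j^5,\qquad\sum_{i=1}^\nu(\xi_i-1)^2\sim\nu\sigma^2\asymp\omega j^8,\qquad\max_{0\le i\le\nu}\xi_i=o(\sigma\sqrt\nu).
\]
We argue as for trees with a prescribed degree sequence \cite{BM}. Condition on the piece of the root and on the multiset of the other pieces. Their order is then uniform among those for which $Z$ has its first zero at $\nu+1$. By the cycle lemma, we may sample it by taking a uniform order and applying one of its $\xi_0$ admissible cyclic shifts, chosen uniformly. Each of these shifts starts at a time when the walk is within $\xi_0$ of its minimum.

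For the uniform order, the walk with steps $\xi_i-1$, rescaled by $\nu$ in time and by $\sigma\sqrt\nu$ in space, converges to a Brownian bridge. This is the invariance principle for sampling without replacement \cite[Thm.~24.1]{Bi}. It requires the sum and the maximal modulus of the rescaled steps to tend to $0$, and the sum of their squares to tend to $1$. The bridge has a unique minimum, and shifting it there gives a Brownian excursion \cite{Ve}. Hence $Z_{1+\lfloor\nu t\rfloor}/(\sigma\sqrt\nu)$ converges in distribution to $\mathsf e(t)$, uniformly in $t\in[0,1]$.

By claims (3) and (4), the same holds for $\sigma H_{\lfloor\nu t\rfloor}/(2\sqrt\nu)$. For $i\le i'$, the distance $d_\cS(z_i,z_{i'})$ differs from $H_i+H_{i'}-2\min_{i\le l\le i'}H_l$ by at most two. So $(\cS,\sigma d_\cS/(2\sqrt\nu))$ converges to $\CRT$. By \eqref{eq:kappa}, this is claim (5).

\smallskip
If $k\le n^{15/88-\delta}$, then claim (5) applies. By claim (4), the error in claim (2) and the Hausdorff distance in claim (1) are at most $\Lambda j\omega^{1/3}=o(j\sqrt\omega)$. This proves the convergence of $\partial\Mnk$. The outer face has degree $N(\cT_n)=\chi_0+\dots+\chi_\nu$. By Lemma~\ref{le:dev} and \eqref{eq:sizes}, this is w.o.p.\ asymptotic to $\nu\EE_j[\chi]\asymp\omega j=n/K^5$.
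\end{proof}

\section{Applications to the three regimes}

We now prove Theorems~\ref{te:main} and \ref{te:diam}. Every sequence $k(n)$ has a subsequence that falls under one of the cases (i)--(iii). It therefore suffices to check Theorem~\ref{te:diam} in each case. The last sentence of Theorem~\ref{te:main} follows in the same way, since $\mathbf S$ has Hausdorff dimension $4$ and $\CRT$ has Hausdorff dimension $2$.

\subsection{The tree regime}
The condition $k=o(n^{15/92})$ is equivalent to $k=o(n^{1/2}k^{-31/15})$. By claim (1), the Hausdorff distance between $\Mnk$ and $\partial\Mnk$ is then $o(\sqrt n/\kappa_k)$ w.o.p. So Theorem~\ref{te:boundary} implies Theorem~\ref{te:main}(i). Theorem~\ref{te:diam} follows in this case, because the diameter of $\CRT$ is almost surely positive and finite.

\subsection{The intermediate regime}
Here $n/K^4$ may tend to infinity arbitrarily slowly. So we need the precise form of Lemma~\ref{le:count}, and not merely a polynomial lower bound.

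\begin{lemma}\label{le:hair}
Suppose that $k\to\infty$ and $k=o(n^{1/4})$, and fix $r\ge2$. With probability tending to one, $\Mnk$ has $r$ vertices at mutual graph distance at least $k/5$.
\end{lemma}
\begin{proof}
In this proof the constants may depend on $r$. Let $\alpha=\lceil k/2\rceil$, and let $\beta$ be the odd number in $\{k-1,k\}$. Consider the pattern $\beta,\alpha,\beta,\dots,\alpha,\beta$ with $r$ entries equal to $\beta$. Call a vertex \emph{early} if the labels on the path from the root to it do not contain this pattern as a subsequence. Let $B$ be the number of early vertices, and let $\tau$ be the time at which $X$ completes the pattern.

By Lemma~\ref{le:green}(b) and the Markov property, $\hE_1[\tau]\lesssim K^2$. By the same lemma and \eqref{eq:spine}, the subtree of a vertex with label $i$ contains on average $\lesssim\bi^2+h_iK^2\lesssim\bi^2$ early vertices, whatever the labels of its ancestors. Consequently, an early vertex with label $i$ is on average the last common ancestor of $\lesssim\bi^4$ pairs of early vertices. Applying \eqref{eq:spine} and Lemma~\ref{le:h} gives
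\[
\EE_1[B^2]\lesssim\hE_1\Big[\sum_{t<\tau}\frac{h_1}{h_{X_t}}\bar X_t^4\Big]\lesssim\hE_1[\tau]\lesssim K^2.
\]
Let $p_n$ be the $\PP_1$-probability that $|\cT|=n$ and all vertices are early. By Lemma~\ref{le:mono} this sequence is non-increasing, so $n^3p_n\lesssim\sum_{m\le n}m^2p_m\le\EE_1[B^2]$. By Lemma~\ref{le:count}, the probability that all vertices of $\cT_n$ are early is
\[
\lesssim\frac{K^2n^{-3}}{K^{-4}n^{-3/2}}=\Big(\frac{K^4}n\Big)^{3/2}\longrightarrow0 .
\]

If some vertex is not early, then its ancestral line contains $r$ vertices with label $\beta$, any two of which have a vertex $u$ with label $\alpha$ between them. By Lemma~\ref{le:cut}(a), a path in the map between these two meets $\Gamma(u)$, where all labels are at most $\alpha$. So it has at least $(\beta-\alpha)/2$ edges, which is at least $k/5$ for large $k$.
\end{proof}

Let $k$ be as in case (ii), so that $n^{1/2}k^{-31/15}=O(k)$. We show that the diameter of $\partial\Mnk$ divided by $k$ is bounded in probability. For $k\le n^{1/6}$ this follows from Theorem~\ref{te:boundary}, since $1/6<15/88$. For $k>n^{1/6}$, claims (1) and (4) bound this diameter w.o.p.\ by
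\[
\Lambda(j+\mu H+j^{1/3}H^{2/3})\le\Lambda\big(k^{13/15}+n^{1/2}k^{-31/15}\big)\le\Lambda k^{14/15}=o(k),
\]
where the first expression comes from claim (2). By claim (1) and Lemma~\ref{le:hair}, the diameter of $\Mnk$ divided by $k$ is tight in $(0,\infty)$. This is Theorem~\ref{te:diam} in case (ii).

Now suppose that $(\Mnk,a_n\df)$ converges in distribution along a subsequence. If $a_nk$ were bounded away from zero along a further subsequence, then Lemma~\ref{le:hair} would provide arbitrarily many points whose mutual distances exceed a fixed positive constant. This contradicts tightness in the Gromov--Hausdorff topology. So $a_nk\to0$, and the limit is a single point. This proves Theorem~\ref{te:main}(ii).

\subsection{The sphere regime}
Let $\mathbf M_n$ be a uniform rooted map with $n$ edges, and let $Q_n$ be its vertex-face incidence quadrangulation. By \cite{LG,Mi}, the space $(Q_n,(9/(8n))^{1/4}d_{Q_n})$ pointed at $o$ converges to $\mathbf S$ pointed at a sample from its volume measure. By \cite[Thms.~1 and 2]{Le}, there is a constant $\mathbf c>0$ such that
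\[
n^{-1/4}\max_{u,u'\in\mathbf M_n}|\df(u,u')-\mathbf c\,d_{Q_n}(u,u')|\longrightarrow0
\]
in probability. Every vertex of $Q_n$ is within distance one of a vertex of $\mathbf M_n$. So $(\mathbf M_n,\mathbf c^{-1}(9/(8n))^{1/4}\df)$ and the rescaled radius of $Q_n$ converge jointly to $(\mathbf S,R)$.

The map $\Mnk$ is $\mathbf M_n$ conditioned on $Q_n$ having radius at most $2k$, and $(9/(8n))^{1/4}\,2k\to18^{1/4}\lambda$. It remains to check that $\PP(R\le r)>0$ and $\PP(R=r)=0$ for every $r>0$. By \cite{CS}, $R$ is distributed as the width of the range of the Brownian snake driven by $\mathsf e$. Given $\mathsf e$, this width is the norm of a non-zero centred Gaussian vector in a separable Banach space. Such a norm has both properties \cite[Secs.~3.6 and 4.4]{Bo}. This proves Theorem~\ref{te:main}(iii), and with it the last case of Theorem~\ref{te:diam}.

\begin{thebibliography}{KLPP}
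\bibitem[Al]{Al} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993).
\bibitem[Ba]{Ba} B.~S.~Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41 (1994).
\bibitem[Be]{Be} J.~Bettinelli. Scaling limit of random planar quadrangulations with a boundary. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).
\bibitem[BJM]{BJM} J.~Bettinelli, E.~Jacob and G.~Miermont. The scaling limit of uniform random plane maps, via the Ambj\o rn--Budd bijection. \emph{Electron. J. Probab.} 19 (2014).
\bibitem[Bi]{Bi} P.~Billingsley. \emph{Convergence of Probability Measures}. First edition, Wiley, 1968.
\bibitem[Bo]{Bo} V.~I.~Bogachev. \emph{Gaussian Measures}. Amer. Math. Soc., 1998.
\bibitem[BDG1]{BDG1} J.~Bouttier, P.~Di~Francesco and E.~Guitter. Geodesic distance in planar graphs. \emph{Nuclear Phys. B} 663 (2003).
\bibitem[BDG2]{BDG2} J.~Bouttier, P.~Di~Francesco and E.~Guitter. Random trees between two walls: exact partition function. \emph{J. Phys. A} 36 (2003).
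\bibitem[BM]{BM} N.~Broutin and J.-F.~Marckert. Asymptotics of trees with a prescribed degree sequence and applications. \emph{Random Structures Algorithms} 44 (2014).
\bibitem[Ca]{Ca} A.~Caraceni. The scaling limit of random outerplanar maps. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem[CD]{CD} P.~Chassaing and B.~Durhuus. Local limit of labeled trees and expected volume growth in a random quadrangulation. \emph{Ann. Probab.} 34 (2006).
\bibitem[CS]{CS} P.~Chassaing and G.~Schaeffer. Random planar lattices and integrated superBrownian excursion. \emph{Probab. Theory Related Fields} 128 (2004).
\bibitem[CLG]{CLG} N.~Curien and J.-F.~Le~Gall. First-passage percolation and local modifications of distances in random triangulations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).
\bibitem[FS]{FS} W.~Fleurat and Z.~Salvy. A phase transition in block-weighted random maps. \emph{Electron. J. Probab.} 29 (2024).
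\bibitem[KLPP]{KLPP} T.~Kurtz, R.~Lyons, R.~Pemantle and Y.~Peres. A conceptual proof of the Kesten--Stigum theorem for multi-type branching processes. In \emph{Classical and Modern Branching Processes}, Springer, 1997.
\bibitem[LG]{LG} J.-F.~Le~Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41 (2013).
\bibitem[LGM]{LGM} J.-F.~Le~Gall and G.~Miermont. Scaling limits of random trees and planar maps. \emph{Clay Math. Proc.} 15 (2012).
\bibitem[Le]{Le} T.~Leh\'ericy. First-passage percolation in random planar maps and Tutte's bijection. \emph{Electron. J. Probab.} 27 (2022); arXiv:1906.10079.
\bibitem[MM]{MM} J.-F.~Marckert and A.~Mokkadem. The depth first processes of Galton--Watson trees converge to the same Brownian excursion. \emph{Ann. Probab.} 31 (2003).
\bibitem[Me]{Me} L.~M\'enard. The two uniform infinite quadrangulations of the plane have the same law. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010).
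\bibitem[Mi]{Mi} G.~Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210 (2013).
\bibitem[St]{St} B.~Stufler. Scaling limits of random outerplanar maps with independent link-weights. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017); arXiv:1505.07600.
\bibitem[St2]{St2} B.~Stufler. Non-bijective scaling limits and phase transitions of planar maps. arXiv:2608.21063 (2026).
\bibitem[Ve]{Ve} W.~Vervaat. A relation between Brownian bridge and Brownian excursion. \emph{Ann. Probab.} 7 (1979).
\end{thebibliography}

\end{document}
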